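\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\def\1{\mathbf{1}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Asymmetric Doob inequalities of weak type]{Asymmetric Doob inequalities \\ of weak type $(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\M,\tau)$ be a noncommutative probability space with a filtration $(\M_t)_{0\le t\le 1}$ and conditional expectations $\E_t$. Hong, Junge and Parcet proved for $1<p<2$ that each $x\in L_p(\M)$ splits as $x_r+x_c$ with
$$\E_t(x_r)=bu_t,\qquad \E_t(x_c)=v_tb,\qquad \|b\|_p\le c_p\|x\|_p$$
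for some contractions $u_t,v_t$. We prove the endpoint estimate $\|b\|_{1,\infty}\le C\|x\|_1$. One splitting and one operator $b$ serve at the same time for weak $L_1$, for $L\log L$ and for all $1<p<\infty$. It follows that the best constant in $L_p$ has the classical order $p/(p-1)$. We also show that no such splitting is bounded from the Hardy space $\H_1$ to $L_1$, and that $L\log L$ is the optimal condition for the summands to be martingales rather than local martingales. The proof includes a construction of adapted Cuculescu projections in continuous time.
\end{abstract}

\maketitle

\section*{{\bf Introduction}}

A classical martingale has one maximal function. It belongs to weak $L_1$ and satisfies Doob's inequality with constant $p/(p-1)$ for all $p>1$. The standard noncommutative substitutes give less. Cuculescu's weak type estimate \cite{Cu} provides a separate projection for each level. Junge's $L_p$ inequality \cite{Ju} provides a majorant, but its best constant grows like $(p-1)^{-2}$ \cite{JX2}, which rules out a majorant in weak $L_1$ \cite{CR}. One-sided factorizations of a martingale exist for $p>2$ \cite{Ju} and fail for $p<2$ \cite{DJ}.

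Answering a question from \cite{DJ}, Hong, Junge and Parcet recovered one-sided factorizations for each fixed $1<p<2$ after splitting the martingale into a row martingale and a column martingale. They treated discrete time in \cite{HJP1} and continuous time in \cite{HJP2}, the latter within the Hardy space theory of \cite{JP}. The discrete results were extended to symmetric spaces in \cite{RWZ}. Factorizations $au_n+v_nb$ whose summands need not be martingales are considered in \cite{CR}. Here we show that the splitting into martingales holds at the weak endpoint, with a majorant which does not depend on $p$.

Let $(\M,\tau)$ be a noncommutative probability space and $(\M_t)_{t\in[0,1]}$ an increasing family of von Neumann subalgebras with $\M_1=\M$. No continuity in $t$ is assumed, so discrete filtrations are included. An \emph{asymmetric decomposition} of $x$ with \emph{majorant} $b\ge0$ is a splitting $x=x_r+x_c$ in $L_1(\M)$ such that
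$$\E_t(x_r)=bu_t\quad\mbox{and}\quad\E_t(x_c)=v_tb\qquad(0\le t\le1)$$
for some contractions $u_t,v_t\in\M$. Two different factors $a,b$ as in \cite{HJP2} can be replaced by $(aa^*+b^*b)^{1/2}$. We write $\tau\{b>\lambda\}=\tau(\chi_{(\lambda,\infty)}(b))$ and
$$\Phi_\kappa(u)=\min\{u,u^\kappa\}.$$
The row and column square functions along a finite partition $\sigma$ of $[0,1]$ are denoted by $S_r^\sigma$ and $S_c^\sigma$.

\begin{TheoA}
Every $x\in L\log L(\M)$ has an asymmetric decomposition $x=x_r+x_c$, with majorant $b$, for which the following hold.
\begin{itemize}
\item[i)] For all $1\le\kappa<\infty$ and $\lambda>0$,
$$\tau\{b>\lambda\}\le C_\kappa\,\tau\big(\Phi_\kappa(|x|/\lambda)\big).$$
In particular
$$\|b\|_{1,\infty}\le C\|x\|_1,\qquad\|b\|_1\le C\|x\|_{L\log L},\qquad\|b\|_p\le c_p\|x\|_p$$
for every $1<p<\infty$, with $c_p\le C/(p-1)$ when $p\le3$.
\item[ii)] The same estimates hold for $S_r^\sigma(x_r)$ and $S_c^\sigma(x_c)$, uniformly in $\sigma$.
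\end{itemize}
For an arbitrary $x\in L_1(\M)$ the statement remains true with a row and a column local martingale in place of $\E_t(x_r)$ and $\E_t(x_c)$.
\end{TheoA}

Local martingales are defined in Section 1.1. Theorem Aii retains the row and column Hardy norm estimates of \cite[Theorem Biii]{HJP2}. Let $D_p$ be the least constant such that, over any filtration, every $x\in L_p(\M)$ has a majorant with $\|b\|_p\le D_p\|x\|_p$. Then
$$\frac{p}{2(p-1)}\le D_p\le\frac{Cp}{p-1}\qquad(1<p<\infty).$$
The lower bound comes from the commutative case. The upper bound is Theorem Ai for $p\le3$, and Junge's inequality applied to $|\E_tx|^2\le\E_t|x|^2$ for $p\ge3$. This includes $p=2$, which lies between the ranges of \cite{HJP2} and \cite{Ju}.

Our splitting is a triangular truncation along nested projections, an idea due to Randrianantoanina \cite{Ra} for square functions in discrete time. Three additional tools are needed. First, one-sided maximal quasi-norms are not convex, so we cannot take weak limits of discrete splittings. We construct adapted projections directly in continuous time (Theorem \ref{stop}). Second, truncated jumps have no uniform $L_1$ bound, and we control their compensators through a resolvent formula (Lemma \ref{trunc}). Third, the different levels must be almost orthogonal on the left in order to yield a single operator $b$ (Lemma \ref{column}).

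Our second result shows that three natural strengthenings of Theorem A are false, although all of them hold in commutative algebras.

\begin{TheoB}
The following hold for suitable filtrations.
\begin{itemize}
\item[i)] There is no constant $C$ such that every $x\in\M$ has a majorant with
$$\|b\|_1\le C\max\big\{\|x\|_{\H_1^r},\|x\|_{\H_1^c}\big\}.$$
\item[ii)] If $\Psi$ is increasing, $\Psi(0)=0$ and $\Psi(u)=o(u\log u)$ at infinity, then some $x\in L_1(\M)_+$ with $\tau(\Psi(x))<\infty$ has no majorant in $L_{1,\infty}(\M)$.
\item[iii)] There is no constant $C$ such that every $x\in\M$ has a majorant with both $\|b\|_{3/2}\le C\|x\|_{3/2}$ and $\|b\|_\infty\le C\|x\|_\infty$.
\end{itemize}
\end{TheoB}

By Theorem Bi, the splitting theorem of \cite{HJP1,HJP2} does not extend to $\H_1$. By Theorem Biii, the constants $c_p$ for a majorant common to all exponents must be unbounded as $p\to\infty$. We do not determine their optimal growth.

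\section{{\bf Proof of Theorem A}}

Given a partition $\sigma=\{0=t_0<\dots<t_N=1\}$, the subscript $n$ stands for $t_n$. We put $d_n=\E_n-\E_{n-1}$ and $\Delta_nA=A_n-A_{n-1}$. The value of a process $A$ at the final time $t=1$ is written $A_\infty$. Weak limits are taken along an ultrafilter $\U$ refining the order filter of the partitions.

Besides Cuculescu's construction for finite filtrations (the discrete form of Theorem \ref{stop}, with constant $1$), we use the following results for $2\le w<\infty$. Their constants depend only on $w$.
\begin{itemize}
\item The Stein and Burkholder--Gundy inequalities \cite{PX}:
$$\Big\|\sum|\E_nz_n|^2\Big\|_{w/2}\lesssim\Big\|\sum|z_n|^2\Big\|_{w/2},\qquad\|S_c^\sigma(z)\|_w\lesssim\|z\|_w.$$
\item The Burkholder inequality \cite{JX1}: if $\E_0z=0$, then
$$\|z\|_w^w\sim\sum\|d_nz\|_w^w+\Big\|\sum\E_{n-1}\big(|d_nz|^2+|d_nz^*|^2\big)\Big\|_{w/2}^{w/2}.$$
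\item Triangular truncations with respect to orthogonal projections are uniformly bounded on $L_w(\M)$ \cite{DDPS}.
\end{itemize}

\subsection{Stopped martingales}

A \emph{stopping family} is a decreasing family of projections $q_t\in\M_t$. Its size is $[q]=\tau(\1-q_\infty)$. Size is countably subadditive under pointwise infima. An \emph{increasing process} is an increasing family $A_t\in L_1(\M_t)_+$. An adapted family $y_t$ of measurable operators is a \emph{column local martingale} if there are $Y^k\in L_1(\M)$ and stopping families $Q^k$ such that $[Q^k]\to0$ and $y_tQ_t^k=\E_t(Y^k)Q_t^k$ for all $t$. Row local martingales are their adjoints.

For two stopping families put
$$I^\sigma_{q',q''}z=\sum_{n=1}^Nq'_{n-1}(d_nz)q''_{n-1}.$$
These are orthogonal projections on $L_2(\M)$ which decrease as $\sigma$ is refined. Hence they converge strongly, like the time projections of \cite{BL}. Moreover
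\begin{equation}\label{stein}
\|I^\sigma_{q',q''}z\|_w\le C_w\|z\|_w\qquad(2\le w<\infty).
\end{equation}
Indeed, with $\pi_n=q_{n-1}-q_n$ we have $I^\sigma_{\1,q}z=\sum\E_n(z\pi_n)+zq_N-\E_0(z)q_0$. The terms of the sum have orthogonal right supports, so the row form of Stein's inequality applies. Taking adjoints and composing gives \eqref{stein}.

The first lemma is a form of Gundy's decomposition \cite{PR} which needs no commutation relations.

\begin{lemma}\label{gundy}
Let $x\in L_1(\M)_+$ and let $q$ be a stopping family with $q_t\E_t(x)q_t\le\lambda$. There is an element $X=g+A_\infty-A'_\infty$ with the following properties.
\begin{itemize}
\item[i)] $g=g^*$, $\E_0g=0$ and $\|g\|_2^2\le16\lambda\tau(x)$.
\item[ii)] $A,A'$ are increasing processes vanishing at $0$, $A-A'$ is a martingale, $q_tA_t=0$ and $\tau(A_\infty)=\tau(A'_\infty)\le\tau(x)$.
\item[iii)] If $q',q''\le q$, then $I^\sigma_{q',q''}x$ and $I^\sigma_{q',q''}X$ converge in $L_1(\M)$ to the same limit. For $q'=q''=q$ the limit is $X$.
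\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $x$ is bounded. Fix $\sigma$ and set $\pi_n=q_{n-1}-q_n$,
$$U_n=q_n\E_n(x)q_n,\qquad\Delta_nA^\sigma=\pi_n\E_n(x)\pi_n,\qquad\Delta_nA'^\sigma=\E_{n-1}\Delta_nA^\sigma.$$
Let $\theta_n=q_{n-1}(d_nx)q_{n-1}-\Delta_nA^\sigma$ and $g^\sigma=\sum(\theta_n-\E_{n-1}\theta_n)$. Then $I^\sigma_{q,q}x=g^\sigma+A_N^\sigma-A_N'^\sigma$. Since $\theta_n+U_{n-1}=U_n+2\re(\pi_n\E_n(x)q_n)$, we get
\begin{align*}
\|\theta_n\|_2^2&=\|U_n\|_2^2-\|U_{n-1}\|_2^2+2\|\pi_n\E_n(x)q_n\|_2^2+2\tau(U_{n-1}\Delta_nA^\sigma)\\
&\le\|U_n\|_2^2-\|U_{n-1}\|_2^2+4\lambda\tau(\pi_nx).
\end{align*}
As $\|U_N\|_2^2\le\lambda\tau(q_Nx)$, this gives $\|g^\sigma\|_2^2\le4\lambda\tau(x)$. We also have $\|A_N^\sigma\|_\infty\le\|x\|_\infty$, so $A'^\sigma_N$ is bounded in $L_2$ as well. Weak limits in $L_2$ give i) and ii) for $X=\lim I^\sigma_{q,q}x$, with $4$ in place of $16$. Property iii) holds in $L_2$ because $I^\sigma_{q',q''}\le I^\sigma_{q,q}$.

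In general, write $x=\sum_{i\ge0}x^i$ with $x^i$ bounded and positive and $\tau(x^i)\le4^{-i}\tau(x)$, and add the corresponding objects. The decompositions above bound the $L_1$ norms of both $I^\sigma_{q',q''}x^i$ and $I^\sigma_{q',q''}X^i$ by $2(\lambda\tau(x^i))^{1/2}+2\tau(x^i)$. This is summable and independent of $\sigma$, so iii) persists.
\end{proof}

Next comes a stopped version of Garsia's lemma on bounded potentials.

\begin{lemma}\label{garsia}
Let $q$ be a stopping family and let $a_n\in L_1(\M_{n-1})_+$ satisfy
$$q_{m-1}\E_{m-1}\Big(\sum_{n\ge m}a_n\Big)q_{m-1}\le\Lambda\qquad(1\le m\le N).$$
Then $\big\|\sum_nq_{n-1}a_nq_{n-1}\big\|_2^2\le12\Lambda\sum_n\tau(a_n)$.
\end{lemma}

\begin{proof}
Put $e_n=q_{n-1}$, $\alpha=\sum\tau(a_n)$, $S_n=\sum_{m\le n}e_ma_me_m$ and $S=S_N$, which is bounded. Let $\pi_1=0$ and $\pi_m=e_{m-1}-e_m$ for $m\ge2$. For $m\le n$ we have $\pi_mS_n=\pi_mS=\pi_mS_{m-1}\in\M_{m-1}$. Therefore
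$$e_nS_ne_n=S_n-\sum_{m\le n}\big(\pi_mS\pi_m+2\re(\pi_mSe_m)\big)\le2\Lambda+\sum_{m\le n}c_m,$$
where $c_m=e_ma_me_m+(2\Lambda)^{-1}e_mS\pi_mSe_m$ is a positive element of $e_m\M_{m-1}e_m$. Using the hypothesis and $\sum\|\pi_mSe_m\|_2^2\le\frac12\|S\|_2^2$, we obtain
\[
\|S\|_2^2\le2\sum_n\tau(e_nS_ne_na_n)\le4\Lambda\alpha+2\Lambda\sum_m\tau(c_m)\le6\Lambda\alpha+\tfrac12\|S\|_2^2.\qedhere
\]
\end{proof}

\subsection{Cuculescu projections in continuous time}

Weak limits of discrete Cuculescu projections need not be projections, and their spectral projections need not decrease in time. We proceed instead by removing the large jumps of an increasing majorant. What remains is controlled on one partition, up to a small error.

\begin{lemma}\label{stop2}
Given $g=g^*\in L_2(\M)$ and $\lambda>0$, there is a stopping family $q$ with $q_t\E_t(g)q_t\le8\lambda$ and $[q]\le2\|g\|_2^2/\lambda^2$.
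\end{lemma}

\begin{proof}
It suffices to find $q$, and a positive $g'$ with $\|g'\|_2$ as small as we wish, such that
\begin{equation}\label{onestep}
[q]\le\|g\|_2^2/\lambda^2,\qquad q_t\E_t(g)q_t\le4\lambda+q_t\E_t(g')q_t.
\end{equation}
Indeed, we may then iterate at the levels $2^{-m}\lambda$ with errors of norm at most $4^{-m}\|g\|_2$, and take the infimum of the resulting families.

\emph{An increasing majorant.} On a partition, define the Skorokhod reflection by $Z_{-1}=0$ and $\Delta_nZ=(\E_ng-\lambda-Z_{n-1})_+$ for $n\ge0$. Then $\E_ng\le\lambda+Z_n$ and $(\E_ng-\lambda-Z_n)\Delta_nZ=0$. Thus
$$\|Z_N\|_2^2\le2\sum_n\tau(Z_n\Delta_nZ)=2\tau\big((g-\lambda)Z_N\big).$$
Hence $\|Z_N\|_2\le2\|g\|_2$ and $2\lambda\tau(Z_N)\le\|g\|_2^2$. Weak limits yield an increasing process $Z$ in $L_2$ with
$$\E_tg\le\lambda+Z_t,\qquad2\lambda\tau(Z_\infty)\le\|g\|_2^2.$$

\emph{Its large jumps.} The assignment $\chi_{[0,t]}\mapsto(\1+Z_\infty)^{-1/2}Z_t(\1+Z_\infty)^{-1/2}$ defines a completely positive contraction on step functions. Paschke's form of the Stinespring dilation \cite{Pa} gives an amplification $\mathcal N=\M\bar\otimes\mathcal B(H)$, increasing projections $P_t\in\mathcal N$ with $P_\infty=\1$, and a column $\eta\in L_4(\mathcal N)$ such that $Z_t=\eta^*P_t\eta$. We still write $\tau$ for the trace of $\mathcal N$. With $\Delta_0P=P_0$, the operators
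$$G_\sigma=\sum_{n=0}^N(\Delta_nP)\eta\eta^*(\Delta_nP)$$
are the orthogonal projections of $\eta\eta^*$ onto a decreasing net of subspaces of $L_2(\mathcal N)$. They converge in $L_2$ to some $G\ge0$ which commutes with every $P_t$. By Fatou's lemma $\tau(G)\le\tau(Z_\infty)$. Set
$$R=\chi_{(\lambda,\infty)}(G),\qquad Z''_t=\eta^*P_tR\eta,\qquad Z'_t=\eta^*P_t(\1-R)\eta.$$
Both families increase, and we claim that they are adapted. If $f$ is bounded and Lipschitz with $f(0)=0$, then $f(G_\sigma)\to f(G)$ in $L_2$. For $t\in\sigma$,
$$\eta^*P_tf(G_\sigma)\eta=\sum_{t_n\le t}(\Delta_nZ)f(\Delta_nZ)\in L_1(\M_t).$$
Passing to the limit in $\sigma$ and letting $f$ increase to $\chi_{(\lambda,\infty)}$ proves the claim. The kernel projections $q''_t$ of $Z''_t$ thus form a stopping family, and $[q'']\le\tau(R)\le\tau(Z_\infty)/\lambda$.

\emph{The remainder.} Put $g'_\sigma=\sum_n(\Delta_nZ'-2\lambda)_+$. The operators $G'_\sigma=(\1-R)G_\sigma(\1-R)$ tend in $L_2$ to $(\1-R)G\le\lambda$, so
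$$\tau(g'_\sigma)=\tau\big((G'_\sigma-2\lambda)_+\big)\le(4\lambda)^{-1}\|(G'_\sigma-\lambda)_+\|_2^2\longrightarrow0.$$
Since $0\le g'_\sigma\le Z_\infty$, it follows that $g'_\sigma\to0$ weakly in $L_2$, and then $\|g'_\sigma\|_2^2\le\tau(g'_\sigma Z_\infty)\to0$. Fix a fine partition and take $g'=g'_\sigma$. For $t_n\le t<t_{n+1}$, apply $\E_t$ to $Z'_t-Z'_n\le2\lambda+g'$ to get
$$Z'_t\le\E_n(Z_\infty)+2\lambda+\E_t(g').$$
This also holds for $t=1$ and $n=N$. Let $q'$ be Cuculescu's family for $Z_\infty$ at level $\lambda$ on $\sigma$, extended to be constant on each $[t_n,t_{n+1})$. Then $q=q'\wedge q''$ satisfies \eqref{onestep}.
\end{proof}

\begin{theorem}\label{stop}
Given $h\in L_1(\M)_+$ and $\lambda>0$, there is a stopping family $q$ with $q_t\E_t(h)q_t\le\lambda$ for all $t\in[0,1]$ and $[q]\le C\tau(h)/\lambda$.
\end{theorem}

\begin{proof}
Suppose that some $q$ satisfies $q_t\E_t(h)q_t\le L$. Lemma \ref{gundy} gives
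$$q_t\E_t(h)q_t=q_t(\E_0h+\E_tX)q_t\le q_t\E_t(\tilde g)q_t,\qquad\tilde g=q_0\E_0(h)q_0+g,$$
with $\|\tilde g\|_2^2\le17L\tau(h)$. Intersecting $q$ with the family given by Lemma \ref{stop2} for $\tilde g$, we lower $L$ to $L/2$ and increase the size by at most $C\tau(h)/L$. If $h$ is bounded, start from $q=\1$ and $L=2^m\lambda\ge\|h\|_\infty$, and sum the geometric series. In general, write $h=\sum_{i\ge0}h^i$ with $h^i$ bounded and positive and $\tau(h^i)\le4^{-i}\tau(h)$. Stop $h^i$ at level $2^{-i-1}\lambda$ and take the infimum.
\end{proof}

\subsection{Triangular truncation of one increment}

Given projections $0=Q^{-1}\le Q^0\le\dots\le Q^k$, put $p_j=Q^j-Q^{j-1}$, $\omega_j=(k-j+1)^2$ and
\begin{equation}\label{defT}
T(z)=\sum_{j=0}^k\tfrac12(Q^j+Q^{j-1})zp_j,\qquad\Gamma(z)=\sum_{j=0}^k\omega_jQ^jzQ^j.
\end{equation}
Thus $T$ is the upper triangular truncation with half the diagonal, and $T(z)+T(z)^*=Q^kzQ^k$ for self-adjoint $z$. We have
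\begin{equation}\label{weights}
\sum_j\omega_j^{-1}\le2,\qquad\sum_j\omega_jp_jzp_j\le4\Gamma(z)\quad(z\ge0).
\end{equation}
We write $z\prec\gamma$ when $\re(e^{i\theta}z)\le\gamma$ for every real $\theta$.

\begin{lemma}\label{trunc}
If $G=G^*$, then $|T(G)|^2+|T(G)^*|^2\le9\Gamma(G^2)$. If $J\in L_1(\M)_+$ and $\lambda>0$, then $T(J)=\beta+\nu+\psi$ where, with $\gamma=\re\beta$,
\begin{itemize}
\item[i)] $|\beta|^2,|\beta^*|^2\le\lambda\gamma$, \ $0\le\gamma\le\lambda$, \ $\tau(\gamma)\le\tau(J)$ and $\gamma\le8\Gamma(J)$;
\item[ii)] $\nu\prec2\gamma$ and $\nu+\psi\prec16\Gamma(J)$;
\item[iii)] the right support of $\psi$ has trace at most $4\tau(J)/\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Orthogonality of the $p_j$ and convexity give $T(G)T(G)^*\le\sum Q^jG^2Q^j$. The Cauchy--Schwarz inequality and \eqref{weights} give $|T(G)|^2\le8\Gamma(G^2)$.

For the second assertion let $\lambda=1$ and $T=T(J)$. Since $\re T\ge0$, the operator $W=(\1+T)^{-1}$ is a contraction with $W^*W,WW^*\le\re W$. Hence $\beta=\1-W$ satisfies $|\beta|^2,|\beta^*|^2\le\gamma\le\1$.

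We compute $\beta$ by a discrete version of the multiplicative formula for resolvents of Volterra operators \cite{GK}. Let $\zeta_j=J^{1/2}p_j$, $D_j=\zeta_j\zeta_j^*$ and $\rho_j=(\1+D_j/2)^{-1}$. Consider the contractions
$$c_{jj}=\tfrac12\rho_j,\qquad c_{ij}=\rho_i(2\rho_{i+1}-\1)\cdots(2\rho_{j-1}-\1)\rho_j\quad(i<j).$$
Since $D_m\rho_m=2(\1-\rho_m)$, downward induction on $i$ shows that
$$(\1+D_i/2)c_{ij}+\sum_{i<m\le j}D_mc_{mj}$$
equals $\1$ for $i<j$ and $\frac12\1$ for $i=j$. So $\sum_{i\le j}\zeta_i^*c_{ij}\zeta_j$ solves $(\1+T)\beta=T$, and equals $\beta$. In particular $\tau(\gamma)\le\tau(J)$. The operator $T$ has the same form, with scalar contractions $c_{ij}$. For any contractions $c_{ij}$ the matrix $((\omega_i\omega_j)^{-1/2}c_{ij})$ has norm at most $2$. By \eqref{weights} we get $\beta\prec8\Gamma(J)$ and $T\prec8\Gamma(J)$. This proves i) and $T-\beta\prec16\Gamma(J)$.

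Finally, $T-\beta=\beta T$. Let $f=\chi_{[0,1/2]}(|\beta^*|)$ and $T'=(\1-f\beta)^{-1}f\beta$, and set $\nu=\beta T'$ and $\psi=\beta(T-T')$. Then $\nu=\beta c\beta$ with $\|c\|_\infty\le2$, so $\nu\prec|\beta|^2+|\beta^*|^2\le2\gamma$. The resolvent identity gives
$$T-T'=(\1+T)(\1-f)\beta(\1-f\beta)^{-1}.$$
Hence the right support of $\psi$ has trace at most $\tau(\1-f)\le4\tau(\gamma)$.
\end{proof}

\subsection{Almost orthogonality of the levels}

In the next lemma a bound for each separate $k$ would follow from Cuculescu's inequality. The point is that the whole sum is bounded.

\begin{lemma}\label{column}
Fix a partition, $4\le w<\infty$ and positive numbers with $s_{k+1}\le s_k/2$ for $k\ge0$. Assume that the sequences $(W_n^k)_{0\le n\le N}$ are all of type {\rm I} or all of type {\rm II}:
\begin{itemize}
\item[I)] $W_n^k=\E_n(z_k)$ with $\|z_k\|_w^w\le s_k$;
\item[II)] $0\le W_0^k\le\dots\le W_N^k$ with $\|W_N^k\|_2^2\le s_k$.
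\end{itemize}
Then there are projections $f_k\in\M$ such that
\begin{equation}\label{row}
\tau(\1-f_k)\le C_ws_k\quad\mbox{and}\quad\sum_kW_n^kf_kW_n^{k*}\le C_w\quad\mbox{for all }n.
\end{equation}
\end{lemma}

\begin{proof}
Given $z_k$ with $\|z_k\|_w^w\le s_k$, let $e_k=\min\{\1,z_kz_k^*\}$ and
$$\rho=s_0^{-1/w}\1+\sum_js_j^{-1/w}e_j,\qquad\rho_k=s_k^{1/w}\rho,\qquad\phi_k=(\rho_k+\rho_k^{-1})^{-1}.$$
The series converges in $L_{w/2}$. As $(s_k)$ is lacunary, functional calculus gives $\sum_k\phi_k\lesssim\1$. Since $e_k\le\rho_k$, we have $z_k^*\rho_k^{-1}z_k\le\max\{\1,|z_k|^2\}$. Also $\rho_k\le C_w+\rho'_k$, where
$$\rho'_k=\sum_{j>k}(s_k/s_j)^{1/w}e_j,\qquad\|\rho'_k\|_{w/2}\lesssim s_k^{2/w}.$$
With $h_k=|z_k|^w+(z_k^*\rho'_kz_k)^{w/4}$, H\"older's inequality now gives
\begin{equation}\label{phi}
z_k^*\phi_k^{-1}z_k\lesssim\1+h_k,\qquad\tau(h_k)\lesssim s_k.
\end{equation}

For type I, let $f_k$ be the last Cuculescu projection of $h_k$ at level $1$. Apply $\E_n$ to the positive matrix
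$$\begin{pmatrix}\phi_k&z_k\\z_k^*&z_k^*\phi_k^{-1}z_k\end{pmatrix}$$
and compress by $\1\oplus f_k$. The lower right entry becomes bounded, so $W_n^kf_kW_n^{k*}\lesssim\E_n(\phi_k)$. Summing in $k$ proves \eqref{row}.

For type II we use the matrix filtration which handles the diagonal terms in \cite{HJP1}. Take $w=4$ and $z_k=(W_N^k)^{1/2}$. Let $\eta$ be the column with entries $(\Delta_nW^k)^{1/2}$, where $W^k_{-1}=0$, and let $\eta=Uz_k$ be its polar decomposition. Then $W_n^k=\eta^*P_n\eta$ with $P_n=\sum_{m\le n}e_{mm}$. Apply Cuculescu's construction to $Uh_kU^*$ and the conditional expectations
\begin{equation}\label{corner}
z\mapsto P_nzP_n+\sum_{m>n}e_{mm}ze_{mm}.
\end{equation}
We get a projection $e$ with $eP_nUh_kU^*P_ne\le\1$ for all $n$, whose complement has trace at most $\tau(h_k)$. Let $f_k$ be the infimum of $\chi_{[0,1]}(z_k)$ and the kernel projection of $(\1-e)\eta$. Then $\tau(\1-f_k)\lesssim s_k$, and \eqref{phi} yields
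$$f_kW_n^k\phi_k^{-1}W_n^kf_k=f_k\eta^*eP_n(\eta\phi_k^{-1}\eta^*)P_ne\eta f_k\lesssim\1.$$
Equivalently $W_n^kf_kW_n^k\lesssim\phi_k$, and we sum again.
\end{proof}

By the triangle inequality for rows, \eqref{row} is stable under finite linear combinations after taking infima of the projections.

\subsection{Proof of Theorem A}

We may assume that $x\ge0$ and $\tau(x)=1$. Indeed, each of the four positive parts of a general $x$ has distribution function at most twice that of $|x|$, and four majorants $b_i$ combine into $2(\sum b_i^2)^{1/2}$. We shall write $\E_tx=y_t^*+y_t$ with $y_t=v_tb$. The hypothesis $x\in L\log L$ is used only in Step 5.

\medskip\noindent\textbf{Step 1: the splitting.} For $k\ge0$ let
$$x^{>k}=x\chi_{(2^k,\infty)}(x),\qquad x^{\le k}=x-x^{>k},\qquad m_k=\tau(x^{>k}).$$
Use Theorem \ref{stop} to stop $x^{>k}$ at level $2^k$ by a family $q^k$. Let $X^k=g_k+A^k_\infty-A'^k_\infty$ be given by Lemma \ref{gundy}, and put
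$$h_k=2^{-k}g_k^2+A^k_\infty+A'^k_\infty,\qquad\tau(h_k)\le18m_k.$$
Next stop $\sum_{k\ge j}2^{(j-k)/2}h_k$ at level $2^j$ by a family $\bar q^j$. Define $Q^{-1}=0$ and $Q^j=\bigwedge_{i\ge j}(q^i\wedge\bar q^i)$ for $j\ge0$. These families increase with $j$. Since $m_k$ decreases, we have for $0\le j\le k$
\begin{equation}\label{nest}
[Q^j]\lesssim2^{-j}m_j,\qquad Q_t^j\E_t(x)Q_t^j\le2^{j+1},\qquad Q_t^j\E_t(h_k)Q_t^j\le2^{(j+k)/2}.
\end{equation}
Given $\sigma$, let $T_{k,n}$ and $\Gamma_{k,n}$ be the maps \eqref{defT} for $(Q^j_{n-1})_{j\le k}$. Set
$$\T_k^\sigma z=\sum_{n=1}^NT_{k,n}(d_nz),\qquad Y^{k,\sigma}=\tfrac12\E_0x+\T_k^\sigma(x^{\le k}+X^k).$$
The map $\T_k^\sigma$ is a fixed linear combination of the $I^\sigma_{Q^i,Q^j}$ with $i,j\le k$. By Lemma \ref{gundy}, $Y^{k,\sigma}$ and $\frac12\E_0x+\T_k^\sigma x$ have a common limit $Y^k$ in $L_1$. The second expression shows that for $K\ge k$
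$$\E_t(Y^K-Y^k)Q_t^k=0,\qquad Q_t^k\E_t(Y^k+Y^{k*}-x)Q_t^k=0.$$
Hence $\E_t(Y^k)$ converges in measure to a column local martingale $y_t$, with
\begin{equation}\label{local}
y_tQ_t^k=\E_t(Y^k)Q_t^k,\qquad y_t+y_t^*=\E_tx.
\end{equation}

This construction involves no exponent. Now fix an integer $\kappa\ge3$, on which the implicit constants may depend, and let $w=\kappa+1$ and $s_k=\tau(\Phi_\kappa(2^{-k}x))$. Then
\begin{equation}\label{sk}
2^{-\kappa}s_k\le s_{k+1}\le s_k/2,\qquad2^{-k}m_k\le s_k,\qquad s_0\ge2^{-\kappa}.
\end{equation}

\medskip\noindent\textbf{Step 2: the bounded part.} We claim that
\begin{equation}\label{small}
\|2^{-k}\T_k^\sigma x^{\le k}\|_w^w\lesssim s_k.
\end{equation}
Fix $0\le l\le k$. Let $z=x^{\le l}-x^{\le l-1}$, with the convention $x^{\le-1}=0$. Then $0\le z\le2^l$ and $2^{-l}\tau(z)\lesssim s_l$. For $j\le l$ consider
$$S_j=4^{-l}\sum_nQ^j_{n-1}\E_{n-1}\big((d_nz)^2\big)Q^j_{n-1}.$$
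By \eqref{nest}, $Q_t^j\E_t(z^2)Q_t^j\le2^{l+j+1}$. Lemma \ref{garsia} thus gives $\tau(S_j^2)\lesssim2^{j-l}s_l$. On the other hand, $4^lS_j$ is the square of the conditioned column square function of $I^\sigma_{\1,Q^j}z$. Burkholder's inequality and \eqref{stein} in $L_{2w}$ give $\tau(S_j^w)\lesssim s_l$. By H\"older's inequality,
$$\tau(S_j^{w/2})\lesssim2^{(j-l)/2}s_l.$$
By Lemma \ref{trunc}, the squares of both conditioned square functions of $2^{-l}\T_l^\sigma z$ are at most $9\sum_j(l-j+1)^2S_j$, whose $L_{w/2}$ norm is $O(s_l^{2/w})$. Moreover $\sum_n\|T_{l,n}(d_nz)\|_w^w\lesssim\|z\|_w^w$. Burkholder's inequality gives $\|\T_l^\sigma z\|_w\lesssim2^ls_l^{1/w}$. Estimating each of the remaining $k-l$ levels by \eqref{stein}, and using \eqref{sk}, we find
$$2^{-k}\|\T_k^\sigma z\|_w\lesssim(k-l+1)2^{l-k}s_l^{1/w}\le(k-l+1)2^{(l-k)/w}s_k^{1/w}.$$
Summing in $l$ proves \eqref{small}.

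\medskip\noindent\textbf{Step 3: the unbounded part.} Fix $k$, put $\lambda=2^k$, and drop $k$ from $X,g,A,A',T,\Gamma$. Write $d_nX=G_n+J_n^+-J_n^-$, where
\begin{align*}
G_n&=(d_ng)\chi_{[-\lambda,\lambda]}(d_ng),\\
J_n^+&=\Delta_nA+|d_ng|\chi_{(\lambda,\infty)}(d_ng),\\
J_n^-&=\Delta_nA'+|d_ng|\chi_{(-\infty,-\lambda)}(d_ng).
\end{align*}
The operators $a_n=\E_{n-1}(\lambda^{-1}G_n^2+J_n^++J_n^-)$ satisfy $\E_{m-1}\sum_{n\ge m}a_n\le\E_{m-1}h_k$. In particular $\sum\tau(a_n)\lesssim\lambda s_k$. Lemma \ref{garsia} and \eqref{nest} give
\begin{equation}\label{bracket}
\Big\|\sum_n\Gamma_n(a_n)\Big\|_2\lesssim\sum_{j\le k}(k-j+1)^2\,2^{(j+k)/4}(\lambda s_k)^{1/2}\lesssim\lambda s_k^{1/2}.
\end{equation}
Apply Lemma \ref{trunc} in $\M_n$ to get $T_n(J_n^\pm)=\beta_n^\pm+\nu_n^\pm+\psi_n^\pm$. Let $\gamma_n=\re(\beta_n^++\beta_n^-)$ and $B_n=T_n(G_n)+\beta_n^+-\beta_n^-$. Since $\E_{n-1}T_n(d_nX)=0$,
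$$T_n(d_nX)=(B_n-\E_{n-1}B_n)+V_n+(\psi_n^+-\psi_n^-),$$
where
$$V_n=\nu_n^+-\nu_n^--\E_{n-1}(\nu_n^++\psi_n^+)+\E_{n-1}(\nu_n^-+\psi_n^-).$$
We examine the three terms in turn.

First, $\sum\|B_n\|_4^4\lesssim\sum\|G_n\|_4^4+\lambda^3\sum\tau(\gamma_n)\lesssim\lambda^4s_k$, and
$$\E_{n-1}\big(|B_n|^2+|B_n^*|^2\big)\lesssim\lambda\Gamma_n(a_n).$$
By \eqref{bracket} and Burkholder's inequality, $\|\lambda^{-1}\sum(B_n-\E_{n-1}B_n)\|_4^4\lesssim s_k$.

Second, $V_n\prec\delta_n$ with $\delta_n=2\gamma_n+16\Gamma_n(a_n)$. We have $\E_{n-1}\gamma_n\le8\Gamma_n(a_n)$ and $\sum\|\gamma_n\|_2^2\lesssim\lambda^2s_k$. Orthogonality of the differences $\gamma_n-\E_{n-1}\gamma_n$ and \eqref{bracket} give $\|\sum\delta_n\|_2^2\lesssim\lambda^2s_k$. The identity
$$V_n=(\delta_n+\re V_n)+i(\delta_n+\im V_n)-(1+i)\delta_n$$
therefore expresses the partial sums of $\lambda^{-1}V_n$ as a combination of three sequences of type II, with coefficients independent of $k$ and $\sigma$.

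Third, the supremum over $n$ of the right supports of the $\psi_n^\pm$ has trace $O(s_k)$.

\medskip\noindent\textbf{Step 4: the majorant and the square function.} Cut $\E_0x^{>k}$ spectrally at height $2^k$. This writes $2^{-k}\E_0x$ as an element $z$ of $\M_0$ with $\|z\|_w^w\lesssim s_k$, plus an element whose support has trace at most $s_k$. Together with Steps 2 and 3, we have shown the following.
\begin{itemize}
\item[($*$)] The sequence $(2^{-k}\E_nY^{k,\sigma})_n$ is a fixed finite linear combination of sequences of type I (with exponent $w$ or $4$) and of type II, plus a sequence with a common right support of trace $O(s_k)$.
\end{itemize}
Lemma \ref{column} gives projections $f_k^\sigma$ with $\tau(\1-f_k^\sigma)\lesssim s_k$ such that the rows $(2^{-k}\E_t(Y^{k,\sigma})f_k^\sigma)_k$, $t\in\sigma$, are uniformly bounded. Let $\bar f_k$ be the weak-$*$ limit of $f_k^\sigma$. Since $Y^{k,\sigma}\to Y^k$ in the norm of $L_1$, the rows $(2^{-k}\E_t(Y^k)\bar f_k)_k$ obey the same bound for every $t\in[0,1]$. Put
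$$F_k=\chi_{[1/2,1]}(\bar f_k)\wedge Q_\infty^k.$$
Then $\tau(\1-F_k)\lesssim s_k$ and $F_k\le4\bar f_k^2$. By \eqref{local}, there is $0<\varepsilon_\kappa\le1$, depending only on $\kappa$, such that
$$y_t\Theta_\kappa y_t^*\le\1\quad\mbox{for all }t,\qquad\mbox{where }\Theta_\kappa=\varepsilon_\kappa\sum_k4^{-k}F_k.$$
This inequality is linear in $\Theta_\kappa$, so it also holds for $\Theta=\sum_{\kappa\ge3}2^{-\kappa}\Theta_\kappa$. The operator $\Theta$ is injective because $\tau(\1-F_k)\to0$. We define
$$b=\Theta^{-1/2},\qquad v_t=y_t\Theta^{1/2}.$$
The $v_t$ are contractions and $y_t=v_tb$. From $\Theta\ge2^{-\kappa}\varepsilon_\kappa4^{-k}F_k$ we get
$$\tau\{b>C_\kappa2^k\}\le\tau(\1-F_k)\lesssim s_k\qquad(k\ge0).$$
By \eqref{sk} and $\tau(\1)=1$, this proves the distributional estimate for all $\lambda>0$. The other values of $\kappa$ follow by monotonicity. The case $\kappa=1$ is the weak type estimate. Integrating the case $\kappa=3$ over $\lambda\ge1$ gives the $L\log L$ estimate. For $1<p<\kappa$, integration gives
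$$\|b\|_p^p\le C_\kappa\,p\Big(\frac1{p-1}+\frac1{\kappa-p}\Big)\|x\|_p^p,$$
and we take $\kappa=4$ when $p\le3$.

For ii), fix $\sigma_0$ and use ($*$) with $\sigma\supset\sigma_0$. The column square function $S$ along $\sigma_0$ of a type I sequence with exponent $w'$ satisfies $\|S\|_{w'}^{w'}\lesssim s_k$ by the Burkholder--Gundy inequality. For type II, positivity of the increments gives $\|S\|_2^2\le\|W_N^k\|_2^2\le s_k$. Hence $\tau\{S_c^{\sigma_0}(Y^{k,\sigma})>2^k\}\lesssim s_k$. Distribution functions are lower semicontinuous for convergence in measure, so the same holds for $Y^k$. By \eqref{nest} and \eqref{local}, it holds for $y$.

\medskip\noindent\textbf{Step 5: the martingale property.} Suppose that $x\in L\log L$. Then $b\in L_1$, so $y_\infty\in L_1$, and $km_k\to0$. The map $\T_k^\sigma$ is a contraction on $L_2$, and
$$\|x^{\le k}+g_k\|_2^2\lesssim2^k,\qquad\|\T_k^\sigma(A_\infty^k-A_\infty'^k)\|_1\le2(k+1)m_k.$$
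Since $Y^k-y_\infty=(Y^k-y_\infty)(\1-Q_\infty^k)$, we obtain from \eqref{nest}
$$\|Y^k-y_\infty\|_1\lesssim\big\|(\tfrac12\E_0x-y_\infty)(\1-Q_\infty^k)\big\|_1+m_k^{1/2}+(k+1)m_k\longrightarrow0.$$
Thus $y_t=\E_t(y_\infty)$, and we take $x_c=y_\infty$ and $x_r=y_\infty^*$. \qed

\section{{\bf Proof of Theorem B}}

We regard finite filtrations as piecewise constant filtrations on $[0,1]$. The ratios to be estimated do not change when the trace is rescaled, so we use the standard trace on matrices. Let $h_-$ be the strictly lower triangular part of a matrix $h$. Let $\Pi_K$ be the $K\times K$ matrix with all entries $1/K$. The nonzero singular values of $(\Pi_K)_-$ are
\begin{equation}\label{sing}
\Big(2K\sin\frac{(2i-1)\pi}{4K-2}\Big)^{-1}\ge\frac1{\pi i}\qquad(1\le i<K).
\end{equation}
In both examples below, a small majorant forces the column part to contain an approximate triangular truncation.

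\subsection{Proof of Theorem Bi}

Let $K\ge4$ be a perfect square and $N=K^K$. On $\Omega=\{1,\dots,N,\infty\}$ give the point $n$ the mass $N^{-1}(1-1/N)^{n-1}\ge1/(4N)$. The point $\infty$ then has mass at least $1/4$. Use the $\sigma$-algebras generated by $\{1\},\dots,\{n\}$. Their $n$-th martingale differences are the multiples of
$$\delta_n=\chi_{\{n,\dots,N,\infty\}}-N\chi_{\{n\}},\qquad\|\delta_n\|_1\le2.$$
For $1\le j\le K$ let $\mathcal D_j$ be the partition of $\{1,\dots,N\}$ into $K^j$ equal intervals, and let $I_j(n)\in\mathcal D_j$ contain $n$. Let $H$ have an orthonormal basis $(e_J)$ indexed by $\bigcup_j\mathcal D_j$. In $L_\infty(\Omega)\otimes\mathcal B(H)$ define
$$x=\frac1N\sum_{n=1}^N\delta_n\otimes\xi_n\xi_n^*,\qquad\xi_n=K^{-1/2}\sum_{j=1}^Ke_{I_j(n)}.$$
Both Hardy norms of $x$ are at most $\sum\|d_nx\|_1\le2$. Suppose that $x=x_r+x_c$ has a majorant with $\|b\|_1\le\Lambda$, where $\Lambda\ge1$. We show that $\Lambda\gtrsim\log K$.

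Write $d_nx_c=\delta_n\otimes\beta_n$ and $d_nx_r^*=\delta_n\otimes\beta'_n$, and let $B=2b(\infty)$. Evaluating at $n$ gives $(N-1)\|\beta_n\|_1\le2\|b(n)\|_1$. Evaluating at $\infty$ controls sums over intervals $J$. Thus
\begin{equation}\label{beta}
\sum_n\|\beta_n\|_1\le16\Lambda,\qquad\Big\|\sum_{n\in J}\beta_n\xi\Big\|\le\|B\xi\|\quad(\xi\in H),\qquad\|B\|_1\le8\Lambda,
\end{equation}
and the same holds for $\beta'_n$.

Order an eigenbasis of $B$ by decreasing eigenvalues. Let $F_j$ project onto its first $R_j=K^{j-1/2}$ vectors, and let $F_0=0$. Then
\begin{equation}\label{tail}
\sum_jR_j^{1/2}\|B(\1-F_j)\|_2\le2\|B\|_1.
\end{equation}
Indeed, by the triangle inequality it suffices to check this when $B$ projects onto the first $m$ vectors, and $\sum_{R_j<m}(R_jm)^{1/2}\le2m$. Call $J\in\mathcal D_j$ \emph{good} if
$$\|F_{j-1}e_J\|^2\le K^{-5/4},\qquad\|F_je_J\|^2\le K^{-1/4},\qquad\|B(\1-F_j)e_J\|\le K^{-j-5/8}.$$
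By Markov's inequality, the proportion $\theta_j$ of intervals in $\mathcal D_j$ which are not good is at most $2K^{-1/4}+K^{7/8}R_j^{1/2}\|B(\1-F_j)\|_2$. So \eqref{tail} gives $K^{-1}\sum_j\theta_j\lesssim\Lambda K^{-1/8}$.

Define contractions $U_n:\mathbb C^K\to H$ by $U_ne_j=e_{I_j(n)}$ if $I_j(n)$ is good, and $U_ne_j=0$ otherwise. Put
$$M=\sum_nU_n^*\beta_nU_n,\qquad M'=\sum_nU_n^*\beta'_nU_n.$$
Then $\|M\|_1\le16\Lambda$. The $(i,j)$ entry of $K(M+M'^*)$ is the proportion of those $n$ for which $I_i(n)$ and $I_j(n)$ are both good. Therefore
\begin{equation}\label{sum}
\|M+M'^*-\Pi_K\|_2^2\le K^{-2}\sum_{i,j}(\theta_i+\theta_j)\lesssim\Lambda K^{-1/8}.
\end{equation}

We next estimate the entries of $M$ with $i\le j$. Define $Z_ne_j=F_jU_ne_j$. The vectors $(F_j-F_{j-1})U_ne_j$ are orthogonal and have norm at most $K^{-1/8}$. The squared norms of the vectors $F_{j-1}U_ne_j$ add up to at most $K^{-1/4}$. Hence $\|Z_n\|_\infty\le2K^{-1/8}$, and
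$$\Big\|\sum_nU_n^*\beta_nZ_n\Big\|_2\le32\Lambda K^{-1/8}.$$
For $i\le j$, the vector $U_ne_i$ is constant as $n$ runs over an interval $J\in\mathcal D_j$. By \eqref{beta}, the first $j$ entries of the $j$-th column of $\sum_nU_n^*\beta_n(U_n-Z_n)$ thus have Euclidean norm at most
$$\sum_{J\in\mathcal D_j\ \mathrm{good}}\|B(\1-F_j)e_J\|\le K^{-5/8}.$$
Altogether $\|M-M_-\|_2\lesssim\Lambda K^{-1/8}$, and likewise for $M'$. With \eqref{sum}, this gives
$$\|M-(\Pi_K)_-\|_2\lesssim\Lambda K^{-1/16}.$$
The sum of the first $\lfloor K^{1/8}\rfloor$ singular values of $(\Pi_K)_-$ is consequently at most $\|M\|_1+K^{1/16}\|M-(\Pi_K)_-\|_2\lesssim\Lambda$. By \eqref{sing}, $\Lambda\gtrsim\log K$. \qed

\subsection{Proof of Theorem Bii and Biii}

Let $n=K^{24}$. Equip $M_K\otimes M_n=M_{Kn}$, ordered lexicographically, with the conditional expectations \eqref{corner}.

\begin{lemma}\label{rigid}
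Let $h\in M_K$. If $h\otimes\Pi_n=x_r+x_c$ is an asymmetric decomposition with majorant $b$, then
$$2\|x_c\|_p\ge\|h_-\|_p-2K^{-2}\|b\|_{3/2}\qquad(1\le p\le\infty).$$
\end{lemma}

\begin{proof}
By perturbation we may assume that $b$ is invertible. Let $\eta_m=P_{m-1}x_ce_m$ be the part of the $m$-th column of $x_c$ above the diagonal. Since $P_{m-1}d_m(x_c)=\eta_me_m^*$, we have $\|\eta_m\|\|b^{-1}e_m\|\le2$. Jensen's inequality gives $\|\eta_m\|\le2\langle b^{3/2}e_m,e_m\rangle^{2/3}$.

Let $V$ be the isometry $e_i\mapsto e_i\otimes n^{-1/2}(1,\dots,1)$. For $i<j$, H\"older's inequality on the $j$-th block of $n$ indices gives
$$|(V^*x_cV)_{ij}|\le n^{-1/2}\sum_{m\in\mathrm{block}\ j}\|\eta_m\|\le2n^{-1/6}\|b\|_{3/2}=2K^{-4}\|b\|_{3/2}.$$
The same bound holds for $(V^*x_rV)_{ji}$. As $V^*(x_r+x_c)V=h$, the off-diagonal part of $V^*x_cV$ differs from $h_-$ by at most $2K^{-2}\|b\|_{3/2}$ in trace norm. Removing the diagonal at most doubles the $L_p$ norm.
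\end{proof}

For Theorem Biii choose a contraction $h$ with $\|h_-\|_\infty\gtrsim\log K$ \cite{KP}, and let $x=h\otimes\Pi_n$. If $\|b\|_{3/2}\le C\|x\|_{3/2}\le CK^{2/3}$, Lemma \ref{rigid} gives $\|b\|_\infty\ge\|x_c\|_\infty\gtrsim\log K$ for large $K$. Since $\|x\|_\infty\le1$, this proves the assertion.

For Theorem Bii take $h=\Pi_K$. On matrices $\|b\|_{3/2}\lesssim\|b\|_{1,\infty}$. So for large $K$, Lemma \ref{rigid} and \eqref{sing} show that any positive multiple $x$ of $\Pi_{Kn}$ satisfies
\begin{equation}\label{forced}
\|b\|_{1,\infty}\le K\|x\|_1\quad\Longrightarrow\quad\|x_c\|_1\gtrsim(\log K)\|x\|_1.
\end{equation}
Form the direct sum of these filtered algebras along a sequence $K_m$, $m\ge1$, giving the $m$-th summand total trace $2^{-m}$. In that summand let $x_m$ be the multiple of the projection $\Pi_{K_m^{25}}$ with $\|x_m\|_1=m/\log K_m$. Its nonzero eigenvalue is $\lambda_m=m2^mK_m^{25}/\log K_m$, and
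$$\tau(\Psi(x_m))=\frac{m}{\log K_m}\,\frac{\Psi(\lambda_m)}{\lambda_m}.$$
Since $\Psi(u)=o(u\log u)$, we may choose $K_m$ so large that $\|x_m\|_1$ and $\tau(\Psi(x_m))$ are both at most $2^{-m}$. Then $x=\bigoplus x_m$ is integrable and $\tau(\Psi(x))<\infty$. If $x$ had a majorant in $L_{1,\infty}$, then \eqref{forced} would apply to all but finitely many summands. This would give $\|x_c\|_1\gtrsim m$ for all large $m$, a contradiction. \qed

\end{document}
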